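\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Lee-Yang zeros and visiting times]{Motion of Lee-Yang zeros by counting visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hou, Jiang and Newman showed that when one interaction of a connected Ising ferromagnet is increased, distinct Lee-Yang zeros have disjoint trajectories. They also showed that the principal zeros of the Curie-Weiss model are strictly decreasing functions of the interaction. We give short proofs of both theorems by fixing the external field and counting the values of the interaction at which the partition function vanishes. No differential equation is needed. The circle theorem and the simplicity of the zeros are proved along the way, from a single inequality.
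\end{abstract}

\maketitle

\section{Introduction and main results}
\subsection{Overview}
By the circle theorem of Lee and Yang \cite{LY52}, the partition function of an Ising ferromagnet vanishes only at purely imaginary external fields. Nishimori and Griffiths \cite{NG83} studied how these zeros depend on the interactions. For a connected ferromagnet, they proved that the zeros are simple, and that each is constant or strictly monotone as a function of any one interaction. Hou, Jiang and Newman \cite{HJN22} then proved that no zero ever reaches a point that another zero has occupied. They also proved that in the Curie-Weiss model all principal zeros move toward the origin as the temperature is lowered.

The proofs in \cite{HJN22} follow the zeros through time. The first theorem is obtained from the simplicity theorem of \cite{NG83}, a Hadamard factorization, an induction on the signs of products over the zeros, and a system of differential equations. The second is obtained from another such system and a comparison theorem for cooperative dynamics.

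Here we stay at one point and ask how often a zero can visit it. When one interaction varies, the visiting times solve a linear equation, so a point that is visited twice is occupied at all times. This gives the first theorem, including the monotonicity, in a few lines. The linear dependence is well known and is equivalent to Lemma 3 of \cite{HJN22}. Our way of using it is familiar from the theory of convex combinations of real-rooted polynomials \cite{Fel80,Ded92,CS07}. For the Curie-Weiss model, Descartes' rule of signs allows no more visits than the intermediate value theorem forces, and this gives the second theorem. We do not know of an earlier proof of either theorem along these lines.

Both arguments need the zeros to be simple. Since this is a substantial part of the first theorem, we prove it rather than quote it. Proofs later than \cite{NG83} were given by Sinclair and Srivastava \cite{SS14}, by Srivastava and Szegedy \cite{SSz14}, and by Watanabe \cite[Lemma 2.14]{Wat26}; each takes the multivariate Lee-Yang theorem as an input. Our proof is a shorter arrangement of known ideas. The maximum principle is used as in Ruelle \cite[Theorem 3 and Proposition 5]{Rue10}. The vertex deletion and the comparison of first and second order terms are as in \cite{SSz14}, and the last inequality in the proof of Lemma \ref{lem:bound} below occurs in the proof of \cite[Lemma 2.5]{Wat26}. When these are combined in one induction, the Lee-Yang theorem is no longer needed as an input, and neither is a perturbation argument or the implicit function theorem.

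\subsection{Main results}
Consider a finite graph $G=(V,E)$ with $n\geq1$ vertices and interactions $\mathbf J=(J_{uv})_{uv\in E}\in[0,\infty)^E$, and put $m:=\lfloor n/2\rfloor$. Write $G_{>0}$ for the graph on $V$ formed by the edges with $J_{uv}>0$. The Ising partition function in the external field $ix$ is
\begin{equation}\label{eq:Z}
Z_{\mathbf J}(x):=\sum_{\sigma\in\{-1,+1\}^V}\exp\Big[\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+ix\sum_{u\in V}\sigma_u\Big].
\end{equation}
In this variable the circle theorem says that the zeros of $Z_{\mathbf J}$, with multiplicity, are the translates by $\pi\mathbb Z$ of $n$ real numbers
\begin{equation}\label{eq:list}
0<x_1\leq x_2\leq\dots\leq x_n<\pi.
\end{equation}
The principal zeros are those in $(0,\pi/2)$. For connected $G_{>0}$, this description is proved again in Proposition \ref{prop:simple}.

Fix an edge $u_0v_0\in E$. For $t\geq0$, let $Z_t$ be the partition function obtained by replacing $J_{u_0v_0}$ with $J_{u_0v_0}+t$, and let $x_k(t)$ be its zeros, numbered as in \eqref{eq:list}. The following is Theorem 1 of \cite{HJN22}, with both parities of $n$ stated at once, together with the disjointness asserted in Remark 1 there.

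\begin{theorem}\label{thm:edge}
Assume that $G_{>0}$ is connected. Then for every $t\geq0$,
\begin{equation}\label{eq:order}
0<x_1(t)<\dots<x_m(t)<\frac\pi2,\qquad\text{and }x_{m+1}(t)=\frac\pi2\text{ if $n$ is odd}.
\end{equation}
The trajectories $x_k([0,\infty))$, $1\leq k\leq n$, are pairwise disjoint. Put $\alpha_0:=0$, $\alpha_k:=x_k(0)$ for $1\leq k\leq m$, and $\alpha_{m+1}:=\pi/2$. Then each $k\in\{1,\dots,m\}$ satisfies exactly one of the following:
\begin{enumerate}[a)]
\item $x_k$ is constant on $[0,\infty)$;
\item $x_k$ decreases strictly on $[0,\infty)$, and $\alpha_{k-1}<x_k(t)<\alpha_k$ for all $t>0$;
\item $x_k$ increases strictly on $[0,\infty)$, and $\alpha_k<x_k(t)<\alpha_{k+1}$ for all $t>0$.
\end{enumerate}
\end{theorem}

The next statement is Theorem 2 of \cite{HJN22}. It concerns the Curie-Weiss partition function
\begin{equation}\label{eq:CW}
Z_{n,t}(x):=\sum_{\sigma\in\{-1,+1\}^n}\exp\big[tM(\sigma)^2+ixM(\sigma)\big],\qquad M(\sigma):=\sigma_1+\dots+\sigma_n.
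\end{equation}
Up to the factor $e^{nt}$, this is \eqref{eq:Z} on the complete graph with all interactions equal to $2t$.

\begin{theorem}\label{thm:CW}
Let $x_k(t)$ be the zeros of $Z_{n,t}$, numbered as in \eqref{eq:list}. For $1\leq k\leq m$, the function $x_k$ decreases strictly on $[0,\infty)$, and
\[
x_k(0)=\frac\pi2,\qquad \lim_{t\to\infty}x_k(t)=\frac{(2k-1)\pi}{2n}.
\]
If $n$ is odd, then $x_{m+1}(t)=\pi/2$ for all $t\geq0$.
\end{theorem}

Section \ref{sec:edge} contains the proof of Theorem \ref{thm:edge}. Beyond calculus, it uses only the maximum modulus principle in one variable and the continuity of the roots of a polynomial. Section \ref{sec:CW} adds Descartes' rule of signs to prove Theorem \ref{thm:CW}. It ends with an example showing that this theorem does not extend to all connected graphs.

\section{Motion when one interaction varies}\label{sec:edge}
We begin by writing the partition function as a polynomial. Set $a_{uv}:=e^{-2J_{uv}}\in(0,1]$ for $uv\in E$, and $a_{uv}:=1$ for all other pairs. For $U\subseteq V$, define
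\begin{equation}\label{eq:P}
P_U\big((z_u)_{u\in U}\big):=\sum_{S\subseteq U}\ \prod_{u\in S}\Big(z_u\prod_{w\in U\setminus S}a_{uw}\Big),\qquad p(z):=P_V(z,\dots,z).
\end{equation}
The sets $S$ and $U\setminus S$ have the same coefficient in $P_U$. In particular $p(z)=z^np(1/z)$, and $p$ is monic of degree $n$. Taking $S$ to be the set of minus spins in \eqref{eq:Z} gives
\begin{equation}\label{eq:Zp}
Z_{\mathbf J}(x)=\exp\Big[inx+\sum_{uv\in E}J_{uv}\Big]\,p(e^{-2ix}).
\end{equation}
Let $D:=\{z\in\mathbb C:|z|\leq1\}$ be the closed unit disk.

\begin{lemma}\label{lem:bound}
Assume that $G_{>0}$ is connected, and let $v\in V$. There is a constant $c>0$ such that
\[
|P_V(\mathbf z)|\geq c\,(1-|z_v|)\qquad\text{for all }\mathbf z\in D^V.
\]
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=1$ we have $P_V=1+z_v$, and $c=1$ works. For $n\geq2$, write $P_V=A+z_vB$, where $A$ and $B$ are real polynomials in $(z_u)_{u\neq v}$. The terms of \eqref{eq:P} with $v\notin S$ give
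\[
A=P_{V\setminus\{v\}}\big((a_{uv}z_u)_{u\neq v}\big)=\prod_C P_C\big((a_{uv}z_u)_{u\in C}\big),
\]
where $C$ runs over the components of $G_{>0}$ with $v$ deleted. By connectedness, each $C$ contains a vertex $u$ with $a_{uv}<1$, so that $|a_{uv}z_u|<1$ for $z_u\in D$. The induction hypothesis, applied to each $C$ with this vertex, shows that $A$ has no zero on the compact set $D^{V\setminus\{v\}}$. Let $c>0$ be the minimum of $|A|$ there.

The symmetry $S\leftrightarrow V\setminus S$ gives
\[
B=A\big((1/z_u)_{u\neq v}\big)\prod_{u\neq v}z_u .
\]
When all $|z_u|=1$, we have $1/z_u=\overline{z_u}$ and hence $|B/A|=1$. The maximum modulus principle, applied to $B/A$ in one variable after another, yields $|B/A|\leq1$ on $D^{V\setminus\{v\}}$. Thus on $D^V$,
\[
|P_V|\geq|A|-|z_v||B|\geq|A|\,(1-|z_v|)\geq c\,(1-|z_v|).\qedhere
\]
\end{proof}

Restricting this bound to the diagonal gives both the circle theorem and the simplicity of the zeros.

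\begin{proposition}[\cite{LY52,NG83}]\label{prop:simple}
If $G_{>0}$ is connected, then the zeros of $Z_{\mathbf J}$ are simple, and they are the translates by $\pi\mathbb Z$ of $n$ numbers $0<x_1<\dots<x_n<\pi$. Exactly $m$ of these numbers lie in $(0,\pi/2)$, and $x_{m+1}=\pi/2$ if $n$ is odd.
\end{proposition}
\begin{proof}
Lemma \ref{lem:bound} gives $|p(z)|\geq c\,(1-|z|)$ on $D$. So $p$ has no root with $|z|<1$ and, since $p(z)=z^np(1/z)$, none with $|z|>1$. At a multiple root $\zeta$ on the unit circle we would have $p(r\zeta)=O((1-r)^2)$ as $r\uparrow1$, which the same bound forbids. Since $p(1)>0$, the first assertion now follows from \eqref{eq:Zp}. Flipping all spins in \eqref{eq:Z} shows that $Z_{\mathbf J}(\pi-x)=(-1)^nZ_{\mathbf J}(x)$. Hence $x_{n+1-k}=\pi-x_k$, which gives the second assertion.
\end{proof}

We also record the standard continuity property of the zeros.

\begin{lemma}\label{lem:cont}
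For polynomials of the form $\prod_{k=1}^n(z-e^{-2ix_k})$ with $0<x_1\leq\dots\leq x_n<\pi$, each $x_k$ is a continuous function of the coefficients.
\end{lemma}
\begin{proof}
The multiset of roots of a monic polynomial of degree $n$ depends continuously on its coefficients \cite[Section 1]{Mar66}. The map $x\mapsto e^{-2ix}$ is a homeomorphism from $(0,\pi)$ onto the unit circle with $1$ removed, and arranging $n$ real numbers in increasing order is a continuous operation.
\end{proof}

It remains to count the visits to a point.

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Increasing $J_{u_0v_0}$ keeps $G_{>0}$ connected. So Proposition \ref{prop:simple} gives \eqref{eq:order} and shows that $x_1(t),\dots,x_n(t)$ are distinct for each $t\geq0$. They are continuous in $t$ by Lemma \ref{lem:cont}. We claim that
\begin{equation}\label{eq:twice}
\text{if $x_j(s)=x_k(s')$ with $s\neq s'$, then $j=k$ and $x_k$ is constant.}
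\end{equation}
Call the common value $\xi$. Since $\sigma_{u_0}\sigma_{v_0}=\pm1$, the quantity $e^tZ_t(\xi)$ is an affine function of $e^{2t}$. It vanishes at $t=s$ and at $t=s'$, and therefore for all $t$. So the sets
\[
T_l:=\{t\geq0:x_l(t)=\xi\},\qquad 1\leq l\leq n,
\]
cover $[0,\infty)$. These finitely many sets are closed and disjoint, and $[0,\infty)$ is connected, so only one of them is nonempty. As $s\in T_j$ and $s'\in T_k$, this proves \eqref{eq:twice}.

Two different zeros thus never take the same value, whether at equal or at different times. In other words, the trajectories are disjoint. If $x_k$ is not constant, then it is injective by \eqref{eq:twice}, and being continuous it is strictly monotone. Finally, for $k\leq m$ the trajectory of $x_k$ is an interval that contains $\alpha_k$. By disjointness and \eqref{eq:order}, it contains neither $\alpha_{k-1}$ nor $\alpha_{k+1}$. It therefore lies in $(\alpha_{k-1},\alpha_{k+1})$, which gives the bounds in b) and c).
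\end{proof}

\section{Monotonicity for the Curie-Weiss model}\label{sec:CW}
We turn to Theorem \ref{thm:CW}, so $x_k(t)$ now denotes the $k$-th zero of $Z_{n,t}$. Put
\[
\lambda_k:=\frac{(2k-1)\pi}{2n},\qquad 1\leq k\leq n.
\]
Descartes' rule of signs \cite[Part V, Chapter 1]{PS76} states that the number of positive roots of a nonzero real polynomial is at most the number of sign changes in the list of its nonzero coefficients, ordered by degree. It bounds the number of visits to a point as follows.

\begin{lemma}\label{lem:Descartes}
Let $\xi\in(0,\pi/2)$ and $N:=\#\{k:\lambda_k<\xi\}$. Then $Z_{n,t}(\xi)=0$ for at most $N$ real values of $t$.
\end{lemma}
\begin{proof}
Let $b_l\geq0$ be the number of configurations with $|M(\sigma)|=l$, and put $q:=e^t$. Pairing $\sigma$ with $-\sigma$ in \eqref{eq:CW} gives
\[
Z_{n,t}(\xi)=\sum_{l=0}^n b_l\cos(l\xi)\,q^{l^2}.
\]
This polynomial in $q$ is nonzero, because its value at $q=1$ is $(2\cos\xi)^n$. If two consecutive nonzero coefficients, with indices $l<l'$, have opposite signs, then the cosine vanishes in $(l\xi,l'\xi)$. These intervals are disjoint and lie in $(0,n\xi)$, where the cosine has exactly $N$ zeros, namely $n\lambda_1,\dots,n\lambda_N$. So there are at most $N$ sign changes, and Descartes' rule applies.
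\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CW}]
Here the polynomial $p$ of \eqref{eq:P} is
\[
\sum_{j=0}^n\binom nj e^{-4tj(n-j)}z^j .
\]
It equals $(1+z)^n$ at $t=0$, it tends to $1+z^n$ as $t\to\infty$, and Proposition \ref{prop:simple} applies for every $t>0$. By Lemma \ref{lem:cont}, each $x_k$ is therefore continuous on $[0,\infty)$, with $x_k(0)=\pi/2$ and $x_k(t)\to\lambda_k$ as $t\to\infty$. For $t>0$ the $x_k(t)$ are distinct and satisfy \eqref{eq:order}. Only the monotonicity is left to prove.

Fix $\xi\in(0,\pi/2)$ and let $N$ be as in Lemma \ref{lem:Descartes}. For each $k\leq N$ we have $\lambda_k<\xi<\pi/2$, so there is a time $t_k>0$ with $x_k(t_k)=\xi$. The times $t_1,\dots,t_N$ are distinct, because two zeros never coincide at a positive time. By Lemma \ref{lem:Descartes}, they are the only times at which $\xi$ is a zero. Hence if $x_j(t)=\xi$, then $t=t_k$ for some $k$, and $x_j(t_k)=x_k(t_k)$ forces $k=j$.

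Thus $x_j$ takes each value in $(0,\pi/2)$ at most once. For $j\leq m$ we also have $0<x_j(t)<\pi/2=x_j(0)$ for all $t>0$. So $x_j$ is continuous and injective on $[0,\infty)$ with its maximum at $0$, and it is therefore strictly decreasing.
\end{proof}

\begin{remark}
Remark 4 of \cite{HJN22}, referring to a conjecture in \cite{NG83}, suggests that Theorem \ref{thm:CW} holds on every connected graph with all interactions equal to $t$. In that generality it fails. Take two disjoint triangles and join them by one edge. Exactly two configurations have a single disagreeing edge, and both have magnetization $0$. Hence, for real $x$,
\[
Z_{\mathbf J}(x)=2e^{7t}\big[\cos(6x)+e^{-2t}+O(e^{-4t})\big]\qquad\text{as }t\to\infty.
\]
Here $p\to1+z^6$, so $x_1(t)\to\pi/12$ and $x_2(t)\to\pi/4$. For large $t$ we have $Z_{\mathbf J}(\pi/4)>0$. On the other hand $Z_{\mathbf J}\leq0$ on $[x_1(t),x_2(t)]$, because $Z_{\mathbf J}(0)>0$ and the zeros are simple. So $x_2(t)<\pi/4$ for large $t$. Thus $x_2$ approaches its limit from below and cannot be decreasing.
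\end{remark}

\begin{thebibliography}{99}

\bibitem{CS07}
M.~Chudnovsky and P.~Seymour.
The roots of the independence polynomial of a clawfree graph.
\emph{J. Combin. Theory Ser. B}, 97:350--357, 2007.

\bibitem{Ded92}
J.-P.~Dedieu.
Obreschkoff's theorem revisited: what convex sets are contained in the set of hyperbolic polynomials?
\emph{J. Pure Appl. Algebra}, 81:269--278, 1992.

\bibitem{Fel80}
H.~J.~Fell.
On the zeros of convex combinations of polynomials.
\emph{Pacific J. Math.}, 89:43--50, 1980.

\bibitem{HJN22}
Q.~Hou, J.~Jiang, and C.~M.~Newman.
Motion of Lee-Yang zeros.
arXiv:2208.00917, 2022.

\bibitem{LY52}
T.~D.~Lee and C.~N.~Yang.
Statistical theory of equations of state and phase transitions. II. Lattice gas and Ising model.
\emph{Phys. Rev.}, 87:410--419, 1952.

\bibitem{Mar66}
M.~Marden.
\emph{Geometry of Polynomials}.
American Mathematical Society, second edition, 1966.

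\bibitem{NG83}
H.~Nishimori and R.~B.~Griffiths.
Structure and motion of the Lee-Yang zeros.
\emph{J. Math. Phys.}, 24:2637--2647, 1983.

\bibitem{PS76}
G.~P\'olya and G.~Szeg\H{o}.
\emph{Problems and Theorems in Analysis II}.
Springer, 1976.

\bibitem{Rue10}
D.~Ruelle.
Characterization of Lee-Yang polynomials.
\emph{Ann. of Math.}, 171:589--603, 2010. Numbering as in arXiv:0811.1327.

\bibitem{SS14}
A.~Sinclair and P.~Srivastava.
Lee-Yang theorems and the complexity of computing averages.
\emph{Comm. Math. Phys.}, 329:827--858, 2014.

\bibitem{SSz14}
P.~Srivastava and M.~Szegedy.
A simplified proof of a Lee-Yang type theorem.
arXiv:1407.5991, 2014.

\bibitem{Wat26}
Y.~Watanabe.
A covering conjecture for the first Lee-Yang zero of the ferromagnetic Ising model.
arXiv:2612.02542, 2026.

\end{thebibliography}

\end{document}
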